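\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mdframed}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\Lane}{\mathrm{Lane}}
\newcommand{\Stub}{\mathrm{Stub}}
\newcommand{\REF}{\mathcal{R}}

\begin{document}
\title{Round-Optimal Byzantine Agreement on General Networks\\ Requires Exponential Communication}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study deterministic Byzantine agreement without signatures, against $t$ faulty nodes in a synchronous network. On the complete graph, the optimal number of rounds can be attained with messages of polynomial size [Garay and Moses, SICOMP'98]. On general graphs, the algorithm of [Chlebus, Kowalski and Olkowski, DISC'20] takes $t+D_{2t}$ rounds, where $D_{2t}$ is the largest diameter after deleting $2t$ nodes, but its messages are exponentially large. No superpolynomial lower bound was known for such fast algorithms.

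We prove that the Garay--Moses theorem does not extend to general networks. For every fixed $\varepsilon>0$ and every even $t$, we construct $(2t+1)$-connected graphs with $n=\Theta(t^4)$ nodes for which the following holds, even when all nodes know the graph.
\begin{itemize}
\item Every algorithm for broadcast or for consensus on a single bit that is within a factor $7/6-\varepsilon$ of the optimal number of rounds sends messages of $2^{t/2}/\poly(t)$ bits. For broadcast, this applies to every algorithm with at most $(7/6-\varepsilon)(t+D_{2t})$ rounds.
\item On these graphs the bound is tight up to a $\poly(t)$ factor, and polynomial messages suffice once the number of rounds is slightly larger.
\end{itemize}
It also follows that reliable transmission in dynamic networks requires exponential communication at its feasibility threshold, with no limit on the running time.
\end{abstract}

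\section{Introduction}

Byzantine agreement lets the nodes of a network act on a common value although some of them behave arbitrarily. Its two basic costs, rounds and communication, were long in tension. The first algorithm, by Pease, Shostak and Lamport \cite{PSL,LSP}, takes $t+1$ rounds, which is optimal \cite{FL}, and sends exponentially long messages. Polynomial communication was first obtained at the price of more rounds \cite{DFFLS}. Coan \cite{Coan} and Bar-Noy et al.\ \cite{BDDS} then obtained about $t+t/d$ rounds with $n^{O(d)}$ bits. The tension was removed by a sequence of works \cite{MW,BG,GM} that ended with the algorithm of Garay and Moses, which has $t+1$ rounds, optimal resilience and polynomial communication. Abraham and Dolev \cite{AD} added optimal early stopping.

All of these algorithms run on the complete graph. On other graphs, agreement is possible exactly when $n>3t$ and the graph is $(2t+1)$-connected \cite{Dolev}. We ask whether the tension can be removed there as well.

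\begin{question}\label{q:main}
Does every network on which Byzantine agreement is possible admit an algorithm with polynomial communication and an optimal, or asymptotically exact, number of rounds?
\end{question}

We work in the standard setting.

\begin{mdframed}
\textbf{The model.} The network is an undirected $n$-node graph $G$, known to all nodes. In each round, every node sends a bit string (possibly empty) to each neighbor, receives the strings sent to it in that round, and updates its state. Algorithms are deterministic, local computation is free, and there are no signatures. A fixed unknown set of at most $t$ nodes is \emph{faulty} and sends arbitrary messages. The \emph{message size} of an algorithm is the largest number of bits in a message sent by a non-faulty node, over all executions.
\end{mdframed}

\begin{mdframed}
\textbf{The agreement tasks.} All non-faulty nodes must output the same bit. In \emph{broadcast}, a source $s$ holds an input bit, which must be the output if $s$ is non-faulty. In \emph{consensus}, every node holds an input bit, and if all non-faulty nodes hold the same bit then it must be the output.
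\end{mdframed}

The closest earlier work is by Chlebus, Kowalski and Olkowski \cite{CKO}. Let $D_k$ be the largest diameter of a graph obtained from $G$ by deleting at most $k$ nodes. They solve consensus in $t+D_{2t}$ rounds on $(2t+1)$-connected graphs of minimum degree at least $3t$, and show that $\Omega(t+D_{2t})$ rounds are needed on some graphs. Their algorithm uses exponentially large messages. They obtain polynomial messages, in $t+D_t$ rounds, when signatures are available.

The classical way to keep messages short is to route over $2t+1$ disjoint paths \cite{Dolev}. This can be slow, because Menger's theorem fails for paths of bounded length \cite{LNP}; see \cite{HPcompilers} for large gaps in the edge version. For faulty edges, Hitron and Parter \cite{HP} replace disjoint paths by a family of subgraphs that covers the short fault-avoiding paths. The size of that family is exponential in $t$. These results leave open whether an algorithm that compresses, cross-checks or blacklists could be both fast and polynomial.

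The known lower bounds on communication do not exclude this. Dolev and Reischuk \cite{DR} proved that $\Omega(n+t^2)$ messages are needed. Dolev and Lenzen \cite{DL} proved an $\Omega(n^2f)$ bound for deciding in $f+1$ rounds under $f$ crashes. The recent bounds of Mizrahi and Wattenhofer \cite{MiW}, for long values and non-threshold adversaries, are also polynomial.

\paragraph{The approach in a nutshell.}
Let $m=t/2$. We build a network with two terminals $S$ and $T$ and a family of short $S$--$T$ routes, such that any $2t$ nodes miss one of the routes. This is enough for a fast algorithm. Among the routes are the $2^m$ ways of crossing a chain of $m$ layers, each with two parallel lanes. For every choice $z$ of lanes there is a set of $2t$ nodes that meets every route except the one that follows $z$. All $2^m$ chain routes leave the chain through the same edge.

This already shows that an algorithm that forwards bits along these routes needs all $2^m$ of them. To handle arbitrary algorithms, we unfold the chain into a binary tree with $2^m$ leaves and feed an independent bit to each leaf. For every $z$, the adversary can make the real chain behave like the branch of the tree that ends in leaf $z$. If messages are short, two assignments of bits to the leaves produce the same traffic on the last edge. A leaf on which they differ then gives two executions, with different source bits, that $T$ cannot tell apart. Running copies of the nodes on an unfolded graph is a technique of Fischer, Lynch and Merritt \cite{FLM}. Here the unfolded graph is exponentially large, and we combine it with counting.

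The main difficulty is that the adversary's lies reveal $z$ to some of the nodes. If the chain learned $z$ in time, it could discard all routes but one. We choose the lengths in the network so that this information arrives late by a constant fraction of the running time, and so does everything sent over the additional paths that make the graph $(2t+1)$-connected.

\subsection*{Our Results}

We answer Question \ref{q:main} in the negative. We begin with broadcast.

\begin{theorem}[Broadcast]\label{thm:bc}
For all even $t,\ell\ge 2$ there is a $(2t+1)$-connected graph $G_1$ with $\Theta(t^2\ell^2)$ nodes, minimum degree at least $3t$ and $D_{2t}\le 6\ell+3t/2$, and a source $s$, such that:
\begin{enumerate}
\item[(a)] the task can be solved in $6\ell+4t$ rounds with message size $2^{t/2}+\poly(t)$;
\item[(b)] every algorithm with fewer than $7\ell$ rounds has message size greater than $2^{t/2}/(3\ell)-1$;
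\item[(c)] the task can be solved in $7\ell+t+2$ rounds with message size $\poly(t)$.
\end{enumerate}
\end{theorem}

A consensus algorithm is free to use the inputs of whichever nodes are best placed, so a lower bound for broadcast does not carry over directly. Two copies of the construction overcome this.

\begin{theorem}[Consensus]\label{thm:cons}
For all even $t,\ell\ge2$ there is a $(2t+1)$-connected graph $G_2$ with $\Theta(t^2\ell^2)$ nodes and minimum degree at least $3t$ on which (a), (b) and (c) hold for consensus.
\end{theorem}

If $\ell\ge t/\varepsilon$, then $(7/6-\varepsilon)(6\ell+4t)<7\ell$. Taking the smallest such even $\ell$ gives the following.

\begin{corollary}\label{cor:main}
Fix $\varepsilon\in(0,1/6)$. For each of the two tasks there are $n$-node graphs, with $t=\Theta(n^{1/4})$, on which the task is solvable but every algorithm within a factor $7/6-\varepsilon$ of the optimal number of rounds has message size $2^{\Omega(n^{1/4})}$. For broadcast, the same holds for every algorithm with at most $(7/6-\varepsilon)(t+D_{2t})$ rounds.
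\end{corollary}

To our knowledge, these are the first superpolynomial lower bounds on the communication of Byzantine agreement on one bit.

\paragraph{Dynamic networks.}
In a synchronous dynamic network the edge set depends on the round. A \emph{journey} is a path whose edges are used in increasing rounds. Maurer, Tixeuil and D\'efago \cite{MTD} showed that a non-faulty node $u$ can reliably send a message to a non-faulty node $v$ if and only if no $2t$ other nodes meet all journeys from $u$ to $v$. Their algorithm forwards a record of every journey, which takes exponential communication. Some exponential cost is unavoidable.

\begin{corollary}\label{cor:dyn}
For every even $t\ge 2$ there is a dynamic network with $\Theta(t^4)$ nodes, known in advance, in which every pair of nodes satisfies the condition of \cite{MTD}, and for some pair every reliable transmission algorithm has message size greater than $2^{t/2}/(6t)-1$.
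\end{corollary}

\paragraph{What is not shown.}
Our lower bounds are for deterministic algorithms. They do not rule out polynomial communication at the price of a larger constant factor in the number of rounds. For consensus, the benchmark is the optimal time on the given graph. On $G_2$ this is smaller than $D_{2t}$, so we do not rule out polynomial consensus in $t+D_{2t}$ rounds.

\paragraph{Road Map.}
Section \ref{sec:net} constructs the graphs and proves parts (a) and (c) of both theorems. Section \ref{sec:lb} proves the main indistinguishability lemma and part (b) for broadcast. Section \ref{sec:ext} treats consensus and dynamic networks.

\paragraph{Preliminaries.}
We use one result as a black box.

\begin{fact}[\cite{GM}]\label{fact:gm}
On the complete graph with $3t+1$ nodes, consensus against $t$ faulty nodes can be solved in $t+1$ rounds with message size $\poly(t)$.
\end{fact}

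We also use the fact that information moves one hop per round. The following form of it is immediate by induction on $r$.

\begin{observation}\label{obs:local}
Let $N$ be a set of non-faulty nodes and let $w\in N$. The state of $w$ after round $r$ is determined by the initial states of the nodes of $N$ and by the messages that enter $N$ from outside. A message that enters $N$ at a node $u$ in round $r'$ is relevant only if $N$ contains a path from $u$ to $w$ of length at most $r-r'$.
\end{observation}

\section{The Network and Two Algorithms}\label{sec:net}

Throughout, $t$ and $\ell$ are even and positive, and $m=t/2$.

\subsection{The Construction}

\paragraph{The skeleton.}
The \emph{skeleton} is a graph whose edges, called \emph{links}, have lengths. It has two \emph{terminals} $S$ and $T$, and \emph{junctions} $j_0,\dots,j_m$. For every \emph{layer} $i\in\{1,\dots,m\}$ and \emph{color} $c\in\{0,1\}$ it has four \emph{gates} $x_i^c,y_i^c,p_i^c,q_i^c$. The junctions and gates form the \emph{core}.

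The \emph{short} links have length $1$. In layer $i$ they form two \emph{lanes},
\[
\text{lane }\X:\quad j_{i-1}-x_i^0-x_i^1-j_i,\qquad\qquad \text{lane }\Y:\quad j_{i-1}-y_i^0-y_i^1-j_i .
\]
There are also short links $x_i^c-q_i^c$ and $y_i^c-p_i^c$. We call $x_i^c$ and $y_i^c$ \emph{lane gates}, and we call $q_i^c$ and $p_i^c$ their respective \emph{pendants}. A pendant has only one short link. The remaining links are \emph{long}. For all $i$ and all $c,c'\in\{0,1\}$ they are as follows.
\begin{center}
\begin{tabular}{c|l}
length & links\\ \hline
$\ell$ & $S-p_i^c$, \quad $q_i^c-T$\\
$2\ell$ & $S-j_0$, \quad $j_m-T$, \quad $p_i^c-q_i^{c'}$\\
$3\ell$ & $S-x_i^c$, \quad $y_i^c-T$
\end{tabular}
\end{center}

\paragraph{From the skeleton to a graph.}
By a \emph{clique} we always mean a clique on $3t+1$ nodes. A \emph{pipe} of length $k$ between node sets $U$ and $U'$ consists of new cliques $C_1,\dots,C_{k-1}$, with all edges between consecutive sets of the sequence $U,C_1,\dots,C_{k-1},U'$. A \emph{wire} is defined in the same way, with single nodes in place of the new cliques.

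Given a clique $A$, an \emph{arm} attached to $A$ is built in three steps.
\begin{enumerate}
\item Take the skeleton, make each of $S$ and $T$ a clique, and replace every link by a wire of the same length.
\item Add a clique $H$, the \emph{hub}. Join each of $S$, $T$, the core nodes and the inner nodes of the wires to $H$ by its own pipe of length $5\ell/2$.
\item Join $A$ to $S$ by a pipe of length $\ell$, the \emph{head}. Join $T$ to a new clique $Z$ by a pipe of length $\ell$, the \emph{tail}.
\end{enumerate}
The nodes of $A$ do not belong to the arm. The graph $G_1$ consists of $A$ and one arm, and its source $s$ is a node of $A$. The graph $G_2$ consists of $A$ and two arms.

An arm has $\Theta(t\ell)$ hub pipes with $\Theta(t\ell)$ nodes each, so both graphs have $\Theta(t^2\ell^2)$ nodes. Every node lies in a clique or is adjacent to all nodes of one, so the minimum degree is at least $3t$.

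\begin{definition}[Routes]
A \emph{route} is one of the following $S$--$T$ paths, taken along the wires. Its nodes are those strictly between $S$ and $T$.
\begin{itemize}
\item The \emph{side routes} $S-x_i^c-q_i^c-T$ and $S-p_i^c-y_i^c-T$, of length $4\ell+1$.
\item The \emph{cross routes} $S-p_i^c-q_i^{c'}-T$, of length $4\ell$.
\item For each $z\in\{\X,\Y\}^m$, the \emph{chain route} that goes from $S$ to $j_0$, takes lane $z_i$ in layer $i$, and goes from $j_m$ to $T$. Its length is $4\ell+3m$.
\end{itemize}
\end{definition}

There are $2^m+8m$ routes. They have the following covering property.

\begin{lemma}\label{lem:cover}
For every set $Q$ of at most $2t$ nodes, some route avoids $Q$.
\end{lemma}
\begin{proof}
There are $4m=2t$ side routes, and they are pairwise disjoint. We may therefore assume that $Q$ consists of exactly one node from each side route and of nothing else.

Suppose that in every layer $i$ some lane $z_i$ has no gate in $Q$. The other nodes of the chain route of $z$ lie on no side route, so this route avoids $Q$.

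Otherwise $x_i^c,y_i^{c'}\in Q$ for some $i,c,c'$. Then $Q$ contains no other node of $S-x_i^c-q_i^c-T$ or of $S-p_i^{c'}-y_i^{c'}-T$. The cross route $S-p_i^{c'}-q_i^c-T$ starts along the second of these routes, continues along a wire that lies on no side route, and ends along the first. It contains neither $x_i^c$ nor $y_i^{c'}$, so it avoids $Q$.
\end{proof}

\begin{claim}\label{clm:diam}
$G_1$ and $G_2$ are $(2t+1)$-connected, and $D_{2t}(G_1)\le 6\ell+3m$.
\end{claim}
\begin{proof}
Delete at most $2t$ nodes from $G_1$. Every clique keeps a node, so every pipe can still be traversed at its nominal length. Call a node \emph{outer} if it lies in $A$, in $Z$, or inside the head or the tail. Fix a surviving node of $H$. Outer nodes are within distance $7\ell/2$ of it, and all other nodes are within distance $5\ell/2$. Hence two nodes that are not both outer are within distance $6\ell$. Two outer nodes on the same side are within distance $\ell$. Two outer nodes on opposite sides are within distance $\ell+(4\ell+3m)+\ell$, by Lemma \ref{lem:cover}.

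In $G_2$, each arm together with $A$ stays connected by the same argument, and $A$ keeps a node.
\end{proof}

\subsection{The Algorithms}

We prove parts (a) and (c) of Theorems \ref{thm:bc} and \ref{thm:cons}. Both algorithms have two phases.

\paragraph{Phase 1: Agreement in $A$.}
The nodes of $A$ run the algorithm of Fact \ref{fact:gm}. For consensus they use their own inputs. For broadcast they use the bits that $s$ sends them in one preliminary round. After at most $t+2$ rounds, the non-faulty nodes of $A$ hold a common bit $b$ that is a valid output. It remains to deliver $b$ to each arm.

\paragraph{Phase 2: Dissemination.}
Non-faulty nodes are a majority in every clique. A bit that they hold in common therefore crosses a pipe at one step per round, if each node takes the majority of the bits sent by the preceding clique. In this way $b$ reaches $S$ after $\ell$ rounds and $H$ after $7\ell/2$ rounds. After $6\ell$ rounds it has reached all nodes except those beyond $T$, and after $7\ell$ rounds it has reached $Z$. This proves (c).

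For (a), the nodes of $S$ also send $b$ along every route. The first node of a route takes the majority of the bits it receives from $S$. The bit of each route then advances one hop per round, and a missing or malformed bit is read as $0$. The last node of the route sends it to all nodes of $T$. A node of $T$ adopts the bit $b'$ if some set of at most $t$ nodes meets every route that delivered $1-b'$. The adopted bit is then sent down the tail. Deciding by the minimum cut of a collection of paths is the acceptance rule of \cite{MTD,HP}.

\paragraph{Correctness and complexity.}
Let $F$ be the faulty set. Every route that avoids $F$ delivers $b$, so $b$ passes the test. For any set $F'$ of at most $t$ nodes, Lemma \ref{lem:cover} gives a route that avoids $F\cup F'$. This route delivers $b$ and is not met by $F'$, so $1-b$ fails the test.

Phase 2 takes $6\ell+3m$ rounds, and $t+2+6\ell+3m\le 6\ell+4t$. A message of Phase 2 carries a single bit or at most one bit per route. This proves (a).

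\section{The Lower Bound}\label{sec:lb}

All our lower bounds follow from the next lemma. An algorithm that stops early is regarded as sending empty messages from then on, and the output of a node is part of its state.

\begin{lemma}\label{lem:main}
Let $\Pi$ be an algorithm on $G_1$ or $G_2$ with message size $B$, where $3\ell(B+1)\le 2^m$. Fix an arm, and let $I_0,I_1$ be two input assignments that agree on the arm. Then $\Pi$ has executions $E_0$ on $I_0$ and $E_1$ on $I_1$ with the following properties.
\begin{enumerate}
\item[(i)] In each of them the faulty nodes are $t$ gates of the arm, and these follow $\Pi$ during the first $2\ell$ rounds.
\item[(ii)] Every node of the clique $Z$ of the arm has the same state in $E_0$ and $E_1$ after round $7\ell-1$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:bc}(b)]
Suppose that an algorithm with fewer than $7\ell$ rounds has message size $B\le 2^m/(3\ell)-1$. Apply Lemma \ref{lem:main}, where $I_b$ gives the source the bit $b$. The source is non-faulty in both executions, so a node of $Z$ must output $b$ in $E_b$. This contradicts (ii).
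\end{proof}

The rest of this section proves Lemma \ref{lem:main}. We first pass to the skeleton, then define the tree, and finally construct the two executions.

\subsection{Reduction to the Skeleton}

Let all nodes follow $\Pi$ for the first $\ell$ rounds. From now on, the terminal $S$ stands for the clique $S$ together with the head, $A$, and the other arm if there is one. The terminal $T$ stands for the clique $T$ together with the tail and $Z$. The nodes that are not in a terminal or in the core are called \emph{relays}. They are the inner nodes of the wires, the hub, and the inner nodes of the hub pipes.

By Observation \ref{obs:local}, the states after round $\ell$ on $I_0$ and on $I_1$ differ only inside the terminal $S$. We take these states as initial states and renumber the rounds, so that round $r$ below is round $\ell+r$ of $\Pi$. We say that $S$ has \emph{input} $b$ if it starts in the state obtained from $I_b$.

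In a \emph{skeleton execution}, each skeleton node sends one message on each of its links in every round. A message sent in round $r$ on a link of length $k$ is delivered in round $r+k-1$. Only gates may be faulty.

\begin{claim}\label{clm:skeleton}
There is a deterministic skeleton algorithm $\widehat\Pi$ with the following property. For every execution of its first $5\ell-1$ rounds with input $b$, there is an execution of $\Pi$ on $I_b$ with the same faulty gates, in which the non-faulty skeleton nodes go through the same states of $\Pi$. The message of a core node on a link is the message it sends into the corresponding wire.
\end{claim}
\begin{proof}
In $\widehat\Pi$, a skeleton node $v$ runs $\Pi$ and sends on each link whatever $\Pi$ sends into the corresponding wire. For a terminal, this is the tuple of messages of its clique. It remains to explain how $v$ computes the messages that it would receive from the relays.

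Consider a path from another skeleton node $u$ to $v$ whose inner nodes are all relays. Either it follows the wire of a link $u-v$, or it passes through $H$ and has length at least $5\ell$. Apply Observation \ref{obs:local} to the set of relays. It shows that what $v$ receives from the relays in a round $r\le5\ell-1$ is determined by three things: the initial states of the relays, which do not depend on $b$; the earlier messages of $v$ itself; and the link messages delivered to $v$ by round $r$. So $v$ can compute it by simulating the relays, with empty messages in place of those it does not know.

Given a skeleton execution, let the faulty gates send the same messages into their wires. Let them send into their hub pipes whatever $\Pi$ prescribes. The claim follows by induction on the round.
\end{proof}

Call a skeleton execution \emph{calm} if all nodes follow $\widehat\Pi$ in rounds $1,\dots,\ell$. In the corresponding execution of $\Pi$, all nodes follow $\Pi$ during its first $2\ell$ rounds. Let $\REF_b$ be the fault-free skeleton execution with input $b$. The \emph{feed} $\varphi_b(v)$ of a core node $v$ is the sequence of messages delivered to $v$ over long links in rounds $1,\dots,3\ell-1$ of $\REF_b$. The next claim says that the adversary cannot change the feeds.

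\begin{claim}\label{clm:feed}
\begin{enumerate}
\item[(a)] In every calm execution, with either input, the core nodes send the same messages in rounds $1,\dots,\ell$ as in $\REF_0$.
\item[(b)] In every calm execution with input $b$, each core node $v$ receives $\varphi_b(v)$ over its long links in rounds $1,\dots,3\ell-1$.
\item[(c)] We have $\varphi_0(v)=\varphi_1(v)$ unless $v$ is $j_0$ or a gate $p_i^c$. The two feeds of $p_i^c$ agree before round $\ell$, and the two feeds of $j_0$ agree before round $2\ell$.
\end{enumerate}
\end{claim}
\begin{proof}
All links of $S$ have length at least $\ell$, so nothing sent by $S$ is delivered before round $\ell$. This gives (a).

All links of $S$ and $T$ lead to the core and have length at least $\ell$. Hence a message delivered to a terminal by round $2\ell-1$ was sent by a core node by round $\ell$. By (a), the messages of $S$ in rounds $1,\dots,2\ell$ are those of $\REF_b$, and the messages of $T$ in these rounds are those of $\REF_0$. Now consider a message delivered to a core node over a long link by round $3\ell-1$. Either a terminal sent it by round $2\ell$, or it crossed a link $p_i^c-q_i^{c'}$ and was sent by round $\ell$. This gives (b).

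Among these messages, only those of $S$ can depend on $b$. The links from $S$ to $p_i^c$, to $j_0$ and to $x_i^c$ deliver nothing before rounds $\ell$, $2\ell$ and $3\ell$, respectively. This gives (c).
\end{proof}

\subsection{Unfolding the Core into a Tree}

For a lane $\lambda\in\{\X,\Y\}$, let $\bar\lambda$ be the other lane. The tree has a copy $j_i[w]$ of the junction $j_i$ for every word $w\in\{\X,\Y\}^{m-i}$. Its root is the only copy of $j_m$, and its \emph{leaves} are the $2^m$ copies of $j_0$. For every layer $i$, word $w\in\{\X,\Y\}^{m-i}$ and lane $\lambda$, we add two pieces.
\begin{itemize}
\item $\Lane(i,\lambda,w)$ is a copy of the two gates of lane $\lambda$ in layer $i$, with their pendants and the short links among them. Its lane gate of color $0$ is joined to $j_{i-1}[\lambda w]$, and its lane gate of color $1$ is joined to $j_i[w]$.
\item $\Stub(i,\lambda,w)$ is a copy of the color-$0$ gate of lane $\bar\lambda$ in layer $i$, with its pendant. This lane gate is joined to $j_{i-1}[\lambda w]$.
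\end{itemize}
Every copy now has exactly one neighbor for each short link of its original, with one exception: the lane gate of a stub lacks its neighbor of color $1$.

A \emph{labeling} is a function $\beta:\{\X,\Y\}^m\to\{0,1\}$. In the \emph{run of $\beta$}, every copy executes the program of its original in $\widehat\Pi$ for $3\ell-1$ rounds, exchanging messages with its neighbors in the tree. The remaining incoming messages are supplied as follows.
\begin{itemize}
\item The leaf $j_0[z]$ receives the feed $\varphi_{\beta(z)}(j_0)$.
\item Every copy of $p_i^c$ receives the feed $\varphi_c(p_i^c)$, determined by its color.
\item Every copy of any other core node $v$ receives the feed $\varphi_0(v)=\varphi_1(v)$.
\item The lane gate of a stub receives from its missing neighbor the messages that this neighbor sends to it in $\REF_0$.
\end{itemize}
The run determines the messages that each copy sends in rounds $1,\dots,3\ell$. Let $\mu(\beta)$ be the sequence of $3\ell$ messages that the root sends on its link to $T$.

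\begin{observation}\label{obs:tree}
In rounds $1,\dots,\ell$, every copy sends the same messages as its original in $\REF_0$. The messages sent in rounds $1,\dots,2\ell$ do not depend on $\beta$.
\end{observation}
\begin{proof}
By Claim \ref{clm:feed}(c), all feeds agree with those of $\REF_0$ before round $\ell$. The first statement follows by induction on the round. The labeling affects only the feeds of the leaves, and these agree before round $2\ell$.
\end{proof}

\paragraph{Embedding the core in the tree.}
Fix $z\in\{\X,\Y\}^m$. We map each core node $v$ to one of its copies, $\pi(v)$. Let $\pi(j_i)=j_i[z_{i+1}\cdots z_m]$, so that $\pi(j_0)=j_0[z]$. In layer $i$, write $\lambda=z_i$ and $w=z_{i+1}\cdots z_m$. Then $\pi$ maps
\begin{itemize}
\item both gates of lane $\lambda$, and their pendants, into $\Lane(i,\lambda,w)$;
\item the color-$0$ gate of lane $\bar\lambda$, and its pendant, into $\Stub(i,\lambda,w)$;
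\item the color-$1$ gate of lane $\bar\lambda$, and its pendant, into $\Lane(i,\bar\lambda,w)$.
\end{itemize}
The map $\pi$ preserves every short link, except for the link between the two gates of lane $\bar\lambda$ in each layer.

\paragraph{The faulty sets.}
The \emph{cut} $C(z)$ contains, in each layer, the two gates of the lane not taken by $z$ and the two pendants of the lane taken by $z$:
\[
C(z)=\bigcup_{i:\,z_i=\X}\{y_i^0,y_i^1,q_i^0,q_i^1\}\;\cup\bigcup_{i:\,z_i=\Y}\{x_i^0,x_i^1,p_i^0,p_i^1\}.
\]
Let $F_b(z)$ be the set of gates of $C(z)$ that have color $1-b$. Then $|F_b(z)|=2m=t$. This will be the faulty set when the input is $b$.

Given $z$ and $b$, call a core node \emph{tracked} if it is neither in $F_b(z)$ nor the pendant of a lane gate in $F_b(z)$. Three properties follow directly from the definitions.
\begin{enumerate}
\item[(T1)] Every short link of a tracked node leads to a tracked node or to a node of $F_b(z)$.
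\item[(T2)] The map $\pi$ preserves every short link between two tracked nodes. Indeed, each link that it does not preserve has an endpoint in $F_b(z)$.
\item[(T3)] Every tracked pendant has color $b$. All junctions are tracked, and so are the gates of the lanes taken by $z$.
\end{enumerate}

\begin{claim}\label{clm:track}
Let $\beta(z)=b$. Consider a calm execution with input $b$ and faulty set $F_b(z)$ that obeys the following rule.
\begin{enumerate}
\item[(R1)] In rounds $\ell+1,\dots,3\ell-1$, on every short link from a faulty gate to a tracked node $v$, the faulty gate sends the message that $\pi(v)$ receives on that link in the run of $\beta$.
\end{enumerate}
Then after every round $r\le 3\ell-1$, each tracked node $v$ has the same state as $\pi(v)$ in the run of $\beta$.
\end{claim}
\begin{proof}
We use induction on $r$ and show that $v$ and $\pi(v)$ receive the same messages in round $r$.

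Over long links, $v$ receives $\varphi_b(v)$, by Claim \ref{clm:feed}(b). This is also the feed of $\pi(v)$. For $v=j_0$ this holds because $\beta(z)=b$, for $v=p_i^c$ it holds by (T3), and for all other nodes it holds by Claim \ref{clm:feed}(c).

By (T1), a short link of $v$ leads to a node $u$ that is tracked or faulty. If $u$ is tracked, we apply (T2) and the induction hypothesis. If $u$ is faulty and $r>\ell$, we apply (R1). If $u$ is faulty and $r\le\ell$, then both $v$ and $\pi(v)$ receive the message that $u$ sends to $v$ in $\REF_0$. For $v$ this is Claim \ref{clm:feed}(a). For $\pi(v)$ it follows from Observation \ref{obs:tree}, or from the definition of the run if the link is the missing link of a stub.
\end{proof}

\begin{claim}\label{clm:collide}
There are labelings $\beta_0,\beta_1$ and a word $z$ such that $\mu(\beta_0)=\mu(\beta_1)$, $\beta_0(z)=0$ and $\beta_1(z)=1$.
\end{claim}
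\begin{proof}
Take any labeling $\beta$, choose any word $z$, and apply Claim \ref{clm:track} with $b=\beta(z)$. Together with Claim \ref{clm:skeleton}, it shows that $\mu(\beta)$ is sent by the non-faulty node $j_m$ in an execution of $\Pi$ with $t$ faulty nodes. So each of the $3\ell$ messages of $\mu(\beta)$ has at most $B$ bits, and $\mu$ takes fewer than $2^{3\ell(B+1)}\le 2^{2^m}$ values.

There are $2^{2^m}$ labelings, so two distinct ones have the same value. Let $z$ be a word on which they differ, and name them according to their values at $z$.
\end{proof}

\subsection{The Two Executions}

Fix $\beta_0,\beta_1$ and $z$ as in Claim \ref{clm:collide}, and let
\[
U=\{T\}\cup\{q_i^c : z_i=\Y,\ c\in\{0,1\}\}.
\]
The set $U$ is disjoint from $C(z)$. We define two calm skeleton executions $\widehat E_0$ and $\widehat E_1$ together. The execution $\widehat E_b$ has input $b$ and faulty set $F_b(z)$. Its faulty gates obey (R1) for the labeling $\beta_b$, as well as the following rule.
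\begin{enumerate}
\item[(R2)] After round $\ell$, a faulty gate sends to each node of $U$ the message that it sends to that node in the same round of $\widehat E_{1-b}$.
\end{enumerate}
All their other messages after round $\ell$ are empty.

A gate that is faulty in $\widehat E_b$ is non-faulty in $\widehat E_{1-b}$. Its messages there depend only on earlier rounds, so (R2) defines the two executions round by round. The two rules never apply to the same message. Indeed, a short link from a faulty gate into $U$ must be of the form $x_i^{1-b}-q_i^{1-b}$ with $z_i=\Y$, and then $q_i^{1-b}$ is not tracked.

\begin{claim}\label{clm:same}
After every round $r\le5\ell-1$, each node of $U$ has the same state in $\widehat E_0$ and $\widehat E_1$.
\end{claim}
\begin{proof}
The initial states agree, and we use induction on $r$. The neighbors of $T$ are $j_m$ and the gates $q_i^c$ and $y_i^c$. The neighbors of a gate $q_i^c\in U$ are $T$ and the gates $x_i^c,p_i^0,p_i^1$, which lie in $C(z)$. A message delivered to $U$ in round $r$ therefore comes from one of four kinds of senders.

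\emph{A node of $U$.} The message is the same in both executions, by the induction hypothesis.

\emph{A gate of $C(z)$.} If the message was sent by round $\ell$, it is the same by Claim \ref{clm:feed}(a). Otherwise it is the same by (R2), since the gate is faulty in exactly one of the two executions.

\emph{The junction $j_m$.} Its link to $T$ has length $2\ell$, so the message was sent by round $3\ell$. By Claim \ref{clm:track}, in $\widehat E_b$ it is the corresponding entry of $\mu(\beta_b)$. We have $\mu(\beta_0)=\mu(\beta_1)$.

\emph{A gate $y_i^c$ with $z_i=\Y$.} Its link to $T$ has length $3\ell$, so the message was sent by round $2\ell$. By (T3) the gate is tracked in both executions, and its image under $\pi$ depends only on $z$. By Claim \ref{clm:track} and Observation \ref{obs:tree}, the message is the same.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:main}]
Let $E_b$ be the execution of $\Pi$ that Claim \ref{clm:skeleton} associates with $\widehat E_b$, continued arbitrarily. Property (i) holds because $\widehat E_b$ is calm and $|F_b(z)|=t$.

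We return to the original numbering of the rounds. By Claim \ref{clm:same}, the clique $T$ goes through the same states in $E_0$ and $E_1$ up to round $6\ell-1$. It therefore sends the same messages into the tail up to round $6\ell$. The first clique of the tail is at distance $\ell-1$ from $Z$. By Observation \ref{obs:local}, later messages do not affect $Z$ before round $7\ell$. This is (ii).
\end{proof}

\section{Consensus and Dynamic Networks}\label{sec:ext}

\paragraph{Consensus.}
We apply Lemma \ref{lem:main} once in each arm of $G_2$. The point is that an attack on one arm starts too late to be noticed at the end of the other.

\begin{proof}[Proof of Theorem \ref{thm:cons}(b)]
Suppose that $\Pi$ solves consensus on $G_2$ in fewer than $7\ell$ rounds, with message size $B\le 2^m/(3\ell)-1$. Let $Z_1$ and $Z_2$ be the end cliques of the two arms. Let $I^*$ assign $0$ to $A$ and to the first arm, and $1$ to the second arm. Let $E^*$ be the fault-free execution on $I^*$.

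Apply Lemma \ref{lem:main} to the first arm, with $I_0$ the all-$0$ assignment and $I_1=I^*$. The nodes of $Z_1$ must output $0$ in $E_0$, so they output $0$ in $E_1$. By agreement, the nodes of $Z_2$ also output $0$ in $E_1$.

The executions $E_1$ and $E^*$ coincide in the first $2\ell$ rounds, by property (i). Every gate of the first arm is at distance at least $5\ell$ from $Z_2$. To see this, note that a path between them crosses both heads, goes from $S$ to $T$ in the second arm, which takes at least $2\ell$ steps, and crosses the tail of that arm. By Observation \ref{obs:local}, messages that the faulty gates send after round $2\ell$ do not affect $Z_2$ before round $7\ell$. Hence the nodes of $Z_2$ output $0$ in $E^*$.

Now apply the lemma to the second arm, with $I_0$ the all-$1$ assignment and $I_1=I^*$. The same argument shows that the nodes of $Z_1$ output $1$ in $E^*$. This violates agreement in $E^*$.
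\end{proof}

\paragraph{Dynamic networks.}
In a dynamic network, the deadline can be imposed by the topology itself.

\begin{proof}[Proof of Corollary \ref{cor:dyn}]
Take $G_1$ with $\ell=2t$. Let all its edges be present in rounds $1,\dots,7\ell-1$, and none afterwards. By Claim \ref{clm:diam}, $D_{2t}\le 6\ell+3t/2\le 7\ell-1$. So any two nodes are joined by a journey that avoids any given $2t$ other nodes.

Consider an algorithm that transmits a bit from $s$ to a node $v\in Z$, with message size at most $2^{t/2}/(6t)-1$. By Lemma \ref{lem:main}, it has two executions, with $s$ and $v$ non-faulty and with different source bits, in which $v$ has the same state after round $7\ell-1$. The node $v$ receives nothing later. It therefore behaves identically in both executions, and fails in one of them.
\end{proof}

\end{document}
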